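# Recurrence coefficients for perturbed Charlier weights, the fourth Painlevé equation and the Noumi–Yamada systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study polynomials orthonormal with respect to the discrete weights $f(k)z^k/k!$, where $f(k+1)/f(k)=1+\gamma/k+O(k^{-1-\delta})$. This class contains the generalized Meixner weights, whose recurrence coefficients Clarkson expressed through $n\times n$ Wronskians related to the fifth Painlevé equation. We prove that, for every weight in the class, one function of one variable describes both recurrence coefficients as $n+z\to\infty$ in any manner. This function determines the weight, and it defines a Schrödinger operator with the spectrum of the harmonic oscillator. For generalized Meixner weights it is given by a solution of the fourth Painlevé equation that has no real poles and is generically non-classical. For weights with moment ${}_qF_q$ it is given by a solution of the Noumi–Yamada system of type $A^{(1)}_{2q}$.

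AMS classification: 33C47, 34M55, 33E17, 34L40

## 1. Introduction

Our subject is the pair of coefficients in the recurrence relation
$$kp_n(k)=a_{n+1}p_{n+1}(k)+b_np_n(k)+a_np_{n-1}(k)$$
for the polynomials orthonormal on $\mathbb N=\{0,1,2,\dots\}$ with respect to a *perturbed Charlier weight*
$$\omega(k)=f(k)\frac{z^k}{k!},\qquad \frac{f(k+1)}{f(k)}=1+\frac{\gamma}{k+1}+O\big((k+1)^{-1-\delta}\big).\tag{1.1}$$
Here $z>0$, $f>0$, $\gamma\in\mathbb R$ and $\delta>0$. We prove that there is a continuous function $H$, depending only on $f$, such that
$$a_n^2=nz+zH(x)+o(z),\qquad b_n=n+z+\gamma-H(x)+o(1),\qquad x=\frac{z-n}{\sqrt z},\tag{1.2}$$
uniformly as $n+z\to\infty$. The profile $H$ passes from $\gamma$ at $-\infty$ to $0$ at $+\infty$. For the generalized Meixner weight, $f(k)=(\alpha)_k/(\beta)_k$, it is expressed through a solution of the fourth Painlevé equation ($\mathrm{P_{IV}}$)
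$$\frac{d^2w}{d\zeta^2}=\frac1{2w}\Big(\frac{dw}{d\zeta}\Big)^2+\frac32w^3+4\zeta w^2+2(\zeta^2-A)w+\frac Bw .\tag{1.3}$$

Smet and Van Assche [19] introduced the generalized Meixner weight, and Filipuk and Van Assche [11] related it to $\mathrm{P_V}$. Clarkson [7] wrote its recurrence coefficients in terms of Wronskians of Kummer functions and found the $\sigma$-equation of $\mathrm{P_V}$ that they satisfy. He did the same for the generalized Charlier weight, with Bessel functions and $\mathrm{P_{III}}$. Later work reached $\mathrm{P_{VI}}$ for the Gauss hypergeometric weight [10, 12], and Toda and Laguerre–Freud equations for general hypergeometric weights [15]. These exact results need a Pearson equation, and they assign a different solution to each degree. Formula (1.2) needs no Pearson equation, and uses the same function for all degrees.

Asymptotic expansions for fixed $z$ are given in [9]. For the weight $z^k/(k!)^2$, Hounkonnou [13] recently treated the range $z\le cn$ with $c<1$. A $\mathrm{P_{II}}$ limit is known for the Bessel determinants [5]. The closest results to ours concern the Ginibre ensemble [2, 8] and correspond to the case $\beta=1$; we describe them in §5.2.

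Section 2 collects the facts we need about $\mathrm{P_{IV}}$ and its higher analogues. Section 3 gives exact identities for the weights (1.1). In §4 we prove (1.2) and study $H$. In §5 we identify $H$ for hypergeometric weights and find the limit of Clarkson's solutions. Section 6 is a discussion.

## 2. Painlevé equations

### 2.1. The Noumi–Yamada systems

The system of type $A^{(1)}_{2q}$ [18] is
$$g_i'=g_i\sum_{j=1}^{2q}(-1)^{j-1}g_{i+j}+\varepsilon_i,\qquad \sum_{i=0}^{2q}g_i=x,\qquad\sum_{i=0}^{2q}\varepsilon_i=1,\tag{2.1}$$
where $'=d/dx$ and indices are taken modulo $2q+1$. It is equivalent to the periodic dressing chain of Veselov and Shabat [20] and Adler [1].

**Lemma 2.1.** *Suppose that $W_0,\dots,W_{2q}\in C^1(\mathbb R)$ satisfy*
$$(W_i^2+W_i')-(W_{i+1}^2-W_{i+1}')=\varepsilon_i,\qquad \sum_iW_i=\tfrac12x .$$
*Then $g_i=W_i+W_{i+1}$ solve (2.1), and $W_0=\frac12x-(g_1+g_3+\dots+g_{2q-1})$.*

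*Proof.* We have $g_i'=g_i(W_{i+1}-W_i)+\varepsilon_i$, and the alternating sum in (2.1) telescopes to $W_{i+1}-W_i$. The other statements follow by summation. ∎

### 2.2. Hamiltonian structure and classical solutions of the fourth Painlevé equation

**Theorem 2.2.** *Let $g_0,g_1,g_2$ solve (2.1) with $q=1$ and $g_1\not\equiv0$. Then $w(\zeta)=-\sqrt2\,g_1(\sqrt2\,\zeta)$ solves (1.3) with $(A,B)=(\varepsilon_0-\varepsilon_2,-2\varepsilon_1^2)$. The Hamiltonian function $\sigma=g_0g_1g_2-\varepsilon_1g_2+(\varepsilon_2-1)g_1$ satisfies $\sigma'=g_0g_1-\varepsilon_1$ and*
$$(\sigma'')^2=(x\sigma'-\sigma)^2-4\sigma'(\sigma'+\varepsilon_1)(\sigma'+\varepsilon_0+\varepsilon_1).\tag{2.2}$$

*Proof.* This is well known [1, 18]. Using $g_2-g_0=(g_1'-\varepsilon_1)/g_1$ and $g_2+g_0=x-g_1$ gives
$$g_1''=\frac{(g_1')^2-\varepsilon_1^2}{2g_1}+\tfrac32g_1^3-2xg_1^2+(\tfrac12x^2+\varepsilon_2-\varepsilon_0)g_1,$$
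which rescales to (1.3). Differentiation gives the formula for $\sigma'$. The functions $\sigma''$ and $x\sigma'-\sigma$ equal $g_1(g_0g_1+\varepsilon_0)\mp g_0(g_0g_1-\varepsilon_1)$ respectively, and (2.2) follows. ∎

**Theorem 2.3.** *If none of $\varepsilon_0,\varepsilon_1,\varepsilon_2$ is an integer, then every solution of the corresponding equation (1.3) that is classical in the sense of Umemura is rational.*

*Proof.* See Noumi and Okamoto [17]. ∎

## 3. Discrete orthonormal polynomials

### 3.1. Wronskians and changes of weight

Let $\Delta_n$ be the $n\times n$ Hankel determinant of the moments of $\omega$. By [7, §3.2], it is a Wronskian of $\mu_0=\sum_k\omega(k)$ with respect to $z\,d/dz$, and
$$S_n:=z\frac{d}{dz}\ln\Delta_n=\sum_{j<n}b_j,\qquad a_n^2=z\frac{dS_n}{dz},\qquad z\frac{db_n}{dz}=a_{n+1}^2-a_n^2.\tag{3.1}$$

Decreasing $\delta$ weakens (1.1), so we fix $0<\delta<\frac12$. Let $\mathcal F_\gamma$ be the class of positive functions $f$ satisfying (1.1), and write
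$$R(k)=\frac{f(k+1)}{f(k)}=1+E(k),\qquad E(k)=\frac\gamma{k+1}+E_1(k).$$
Both $R(k)$ and $f(k)/(k+1)^\gamma$ lie between positive constants. The function $f^+(k)=f(k+1)$ belongs to $\mathcal F_\gamma$, and every member of $\mathcal F_\gamma$ has this form. Objects attached to $f^+$ carry a superscript $+$; thus $\omega^+=R\omega$.

The weight has exponential moments, so the vectors $\psi_n=p_n\sqrt\omega$ form an orthonormal basis of $\ell^2(\mathbb N)$. Let $\kappa_n>0$ be the leading coefficient of $p_n$, and let $N$ denote multiplication by $k$. Put
$$\xi=\sqrt z,\qquad H_n=\frac{a_n^2-nz}{z},\qquad V_n=b_n-n-z,\qquad G_n(c)=\langle(N+c)^{-1}\psi_n,\psi_n\rangle\quad(c\ge1).$$
Constants may depend on $f$ and $\delta$, but never on $n$, $z$ or $c$.

**Lemma 3.1.** *Let $\tilde\omega=\rho\omega$ with $K^{-1}\le\rho\le K$. Then*
$$\tilde p_n\sqrt\omega=\theta(\psi_n+v),\qquad K^{-1}\le\theta^2\le K,\qquad\|v\|\le K\|(\rho-1)\psi_n\|,$$
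*where $\theta=\tilde\kappa_n/\kappa_n$ and $v\in\operatorname{span}\{\psi_j:j<n\}$. If also $|\rho(k)-1|\le K(k+1)^{-1/2}$, then $\tilde G_n(c)\le CG_n(c)$, with $C$ depending only on $K$.*

*Proof.* The vector $v$ minimizes $\langle\rho(\psi_n+v),\psi_n+v\rangle$ over the span, and the minimum is $\theta^{-2}$. This bounds $\theta$. It also gives $\langle\rho v,v\rangle=-\langle(\rho-1)\psi_n,v\rangle$, which bounds $v$. Finally,
$$\tilde G_n(c)\le2K^2\big(G_n(c)+\|v\|^2/c\big),\qquad \|v\|^2\le K^4G_n(1)\le K^4cG_n(c).\qquad∎$$

### 3.2. Laguerre–Freud equations without a Pearson equation

Ladder relations for general discrete weights go back to Ismail, Nikolova and Simeonov [14]. We use a version based on the classical factorization of a Jacobi matrix [6, Chapter I]. Define $(Tu)(k)=\sqrt{k+1}\,u(k+1)$, so that $T^*T=N$ and $TT^*=N+1$.

**Theorem 3.2.** *Put $l_n=\xi\kappa_n/\kappa_n^+$, $m_n=\kappa_{n-1}^+/(\xi\kappa_n)$ and $m_0=0$. Then*
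$$T\psi_n=l_n\psi_n^++m_n\psi_{n-1}^+,\qquad T^*\psi_n^+=l_n\psi_n+m_{n+1}\psi_{n+1},\tag{3.2}$$
$$a_n=l_{n-1}m_n,\qquad b_n=l_n^2+m_n^2,\qquad b_n^++1=l_n^2+m_{n+1}^2.\tag{3.3}$$
*Moreover, with $X_n=\sum_kEp_np_n^+\omega$ and $Y_n=\sum_kEp_np_{n-1}^+\omega$,*
$$l_n^2-z=\xi l_nX_n,\qquad m_n^2-n=\xi m_nY_n.\tag{3.4}$$

*Proof.* Since $(k+1)\omega(k+1)=z\omega^+(k)$, every polynomial $p$ satisfies
$$T(p\sqrt\omega)=\xi\,p(k+1)\sqrt{\omega^+},\qquad T^*(p\sqrt{\omega^+})=\xi^{-1}k\,p(k-1)\sqrt\omega .$$
Comparing degrees and leading coefficients gives (3.2). Computing $T^*T$ and $TT^*$ gives (3.3).

Next, $E\omega=\omega^+-\omega$, so
$$X_n=\frac{\kappa_n}{\kappa_n^+}-\frac{\kappa_n^+}{\kappa_n}=\frac{l_n}\xi-\frac\xi{l_n}.$$
Also $p_n(k)=p_n(k+1)-n\kappa_nk^{n-1}+\cdots$, so for $n\ge1$,
$$Y_n=\sum_kp_np_{n-1}^+\omega^+=\frac{m_n}\xi-\frac{n\kappa_n}{\kappa_{n-1}^+}=\frac{m_n}{\xi}-\frac{n}{\xi m_n}.\qquad∎$$

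By (3.2), the quadratic form of $N$ in the basis $(\psi_j)$ is $Q(u)=\sum_j(l_ju_j+m_{j+1}u_{j+1})^2$. Polynomials are dense for the weight $(k+c)\omega$. Hence
$$1/G_n(c)=\inf\{Q(u)+c\|u\|^2:\ u_n=1,\ u\text{ finitely supported}\}.\tag{3.5}$$
In the domain of the form, the infimum is attained at $u_j=\langle(N+c)^{-1}\psi_n,\psi_j\rangle/G_n(c)$.

**Lemma 3.3.** *We have $1/G_n(c)=t_n+r_n$, where $t_0=c$, $0\le r_n\le l_n^2$ and*
$$t_n=c+\frac{m_n^2\,t_{n-1}}{l_{n-1}^2+t_{n-1}},\qquad r_n=\frac{l_n^2\,(c+r_{n+1})}{m_{n+1}^2+c+r_{n+1}}.\tag{3.6}$$
*The minimizer in (3.5) satisfies $l_n+m_{n+1}u_{n+1}=r_n/l_n$.*

*Proof.* Let $r_n$ be the infimum of the terms in (3.5) that involve some $u_j$ with $j>n$. Let $t_n$ be the infimum of the remaining terms. Then
$$t_n=c+\min_y\{(l_{n-1}y+m_n)^2+t_{n-1}y^2\},\qquad r_n=\min_y\{(l_n+m_{n+1}y)^2+(c+r_{n+1})y^2\}.$$
The second minimum is attained at $y=u_{n+1}$. Evaluating the minima proves the lemma. ∎

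## 4. Charlier polynomials and perturbed Charlier polynomials

We use the abbreviations
$$d_n=|\sqrt n-\sqrt z|,\quad \nu_n=\sqrt{1+n+z},\quad\Lambda_n=\nu_n(1+d_n),\quad\Gamma_n(c)=\big[(c+d_n^2)(c+n+z)\big]^{-1/2}.$$
The quantities $\Lambda_n$, $|n-z|+\nu_n$ and $1/\Gamma_n(1)$ are comparable.

### 4.1. Charlier polynomials

A superscript $0$ refers to $f=1$. In this case $l_n=\xi$, $m_n=\sqrt n$, and
$$\sum_np_n^0(k)\frac{t^n}{\sqrt{n!}}=e^{-z/2-\xi t}(1+t/\xi)^k.\tag{4.1}$$

**Lemma 4.1.** *For $c\ge2$ we have $G_n^0(c)\le2\Gamma_n(c)$.*

*Proof.* Let $0<y<1$. By (4.1),
$$\sum_{m,n}\frac{s^mt^n}{\sqrt{m!\,n!}}\langle(1-y)^N\psi_m^0,\psi_n^0\rangle=\exp\{(1-y)st-y(z+\xi s+\xi t)\}.$$
For $n\ge1$, it follows that $\langle(1-y)^N\psi_n^0,\psi_n^0\rangle$ is the mean of $e^{-yz-y\xi t}(1-y-y\xi/t)^n$ over the circle $t=-\sqrt n\,e^{i\vartheta}$. Therefore
$$\langle(1-y)^N\psi_n^0,\psi_n^0\rangle\le\frac1{2\pi}\int_0^{2\pi}\exp\{-y[d_n^2+\sqrt{nz}\,(1-\cos\vartheta)]\}\,d\vartheta .$$
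This also holds for $n=0$. Multiply by $(1-y)^{c-1}\le e^{-(c-1)y}$ and integrate in $y$. We obtain
$$G_n^0(c)\le\frac1{2\pi}\int_0^{2\pi}\frac{d\vartheta}{c-1+d_n^2+\sqrt{nz}\,(1-\cos\vartheta)}=\Gamma_n(c-1)\le2\Gamma_n(c).\qquad∎$$

### 4.2. Perturbed Charlier polynomials: bounds for all $n$ and $z$

Equations (3.4) bound the recurrence coefficients in terms of $G_n$. Formula (3.5) bounds $G_n$ in terms of the recurrence coefficients. The next proof plays these bounds against each other.

**Lemma 4.2.** *If $f\in\mathcal F_\gamma$, then $G_n(c)\le C\,\Gamma_n(c)$ for all $c\ge1$.*

*Proof.* Replace $f(k)$ by $f(\max(k,M))$. The two functions differ at finitely many points, so by Lemma 3.1 it suffices to treat the new one, for a single integer $M$ independent of $z$. For the new function $|E(k)|\le C_0/(k+M)$, with $C_0$ independent of $M$. If $M\ge2C_0$, then $\frac12\le R\le2$.

Let $\eta=\sup_j\max\{|l_j-\xi|,|m_j-\sqrt j|\}$. By (3.4),
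$$\eta\le\xi\sup_j\max\{|X_j|,|Y_j|\}<\infty .$$
Apply the Cauchy–Schwarz inequality to $X_j$ and $Y_j$, and Lemma 3.1 with $\rho=R$. This gives
$$\eta\le C_1\,\xi\sup_jG_j(M),\tag{4.2}$$
with $C_1$ independent of $M$ and $z$.

In the other direction, $\sqrt{Q^0(u)}\le\sqrt{Q(u)}+2\eta\|u\|$. With $c'=2c+8\eta^2$, this implies
$$Q^0(u)+c'\|u\|^2\le\frac{2c'}c\big(Q(u)+c\|u\|^2\big).$$
By (3.5) and Lemma 4.1,
$$G_n(c)\le\frac{4c'}c\,\Gamma_n(c').\tag{4.3}$$

Take $c=M$ and use $\xi\Gamma_n(c')\le(c')^{-1/2}$. Then (4.2) and (4.3) give
$$\eta\le4C_1\frac{\sqrt{2M}+3\eta}M.$$
For a fixed $M\ge24C_1$, this bounds $\eta$ independently of $z$. The lemma now follows from (4.3). ∎

**Lemma 4.3.** *Let $f\in\mathcal F_\gamma$.*

*(i) We have $|l_n^2-z|\le Cz/\Lambda_n\le C\xi$ and $|m_n^2-n|\le C\sqrt n$.*

*(ii) For $1\le c\le2$, we have $t_n=(n-z)_++O(\nu_n)$ and $r_n=(z-n)_++O(\nu_n)$.*

*(iii) We have*
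$$\langle(N+1)^{-s}\psi_n,\psi_n\rangle\le\frac{C_s}{\nu_n}\times\begin{cases}(1+d_n)^{1-2s},&\frac12<s<1,\\ (1+d_n)^{-s},&1\le s\le2.\end{cases}$$

*Proof.* (i) Lemma 4.2, applied to $f$ and $f^+$, gives $|X_n|\le C/\Lambda_n$ and $\xi|Y_n|\le C$. Lemma 3.1 shows that $l_n/\xi$ lies between positive constants. Now use (3.4).

(ii) Fix $n$, write $\nu=\nu_n$, and let $K$ be a sufficiently large constant. The right-hand sides in (3.6) increase with $t_{n-1}$ and $r_{n+1}$. We make four inductions, using (i) in each.

*Lower bound for $t_n$.* We claim that $t_j\ge j-z-K\nu$ for $j\le n$. This holds for $j=0$. Suppose that $t_{j-1}\ge\tau:=j-1-z-K\nu$. If $\tau\le0$, then $t_j\ge1\ge\tau+1$. If $\tau>0$, then $l_{j-1}^2+\tau\le m_j^2$, and (3.6) again gives $t_j\ge\tau+1$.

*Upper bound for $t_n$.* Put $\tau=(n-z)_++K\nu$, so that $t_0\le\tau$. The bound $t_{j-1}\le\tau$ implies $t_j\le\tau$ provided that
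$$2l_{j-1}^2\le\tau(l_{j-1}^2+\tau-m_j^2-2).$$
For $j\le n$, the left side is at most $C\nu^2$ and the right side is at least $K(K-C)\nu^2$.

*Lower bound for $r_n$.* We claim that $r_j\ge\tau:=z-j-K\nu$ for $j\ge n$. This is trivial if $\tau\le0$. Otherwise $j<z$ and $m_{j+1}^2+\tau\le l_j^2$. By downward induction $c+r_{j+1}\ge\tau$, so (3.6) gives $r_j\ge\tau$.

*Upper bound for $r_n$.* Put $\tau=(z-n)_++K\nu$. Since $r_j\le l_j^2(2+l_{j+1}^2)/m_{j+1}^2\to0$, we have $r_j\le\tau$ for large $j$. The bound $r_{j+1}\le\tau$ implies $r_j\le\tau$ provided that
$$2l_j^2\le\tau(m_{j+1}^2+\tau-l_j^2).$$
This holds for $j\ge n$, because $m_{j+1}^2\ge n-C\nu$ there.

Since $t_n,r_n\ge0$, these four bounds prove (ii).

(iii) For $\frac12<s<1$, use $(k+1)^{-s}\le6\int_1^\infty c^{-s}(k+c)^{-1}dc$ and the bound $G_n(c)\le C\nu_n^{-1}(c+d_n^2)^{-1/2}$. The case $s=1$ is Lemma 4.2. For $s=2$, part (ii) gives
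$$\tfrac12\langle(N+1)^{-2}\psi_n,\psi_n\rangle\le G_n(1)-G_n(2)=G_n(1)G_n(2)\Big(\frac1{G_n(2)}-\frac1{G_n(1)}\Big)\le\frac{C\nu_n}{\Lambda_n^2}.$$
Hölder's inequality covers $1<s<2$. ∎

From now on $c=1$ in $G_n$, $t_n$ and $r_n$.

**Theorem 4.4.** *If $f\in\mathcal F_\gamma$, then for all $n\ge1$ and all $z>0$,*
$$\big|a_n^2-nz-\gamma z\,\mathbf 1_{z<n}\big|\le\frac{Cz}{(1+d_n)^{\delta}},\qquad \big|b_n-n-z-\gamma\,\mathbf 1_{z>n}\big|\le\frac C{(1+d_n)^{\delta}}.$$

*Proof.* Put
$$\theta_n=\frac{\kappa_n^+}{\kappa_n}=\frac\xi{l_n}=1+O(1/\Lambda_n),\qquad Z_n=\theta_n^{-1}\sum_k\frac{p_np_n^+\omega}{k+1}.$$
Lemma 3.1 with $\rho=R$ gives $Z_n=\langle(N+1)^{-1}\psi_n,\psi_n+v\rangle$, where $\|v\|\le C\|(N+1)^{-1}\psi_n\|$. By Lemma 4.3(iii),
$$Z_n=G_n+O(\nu_n/\Lambda_n^2).\tag{4.4}$$

Equations (3.3) and (3.4) give the exact formula
$$V_n^+=\xi(l_nX_n+m_{n+1}Y_{n+1})=\xi\sum_kE\,(l_np_n+m_{n+1}p_{n+1})\,p_n^+\,\omega .$$
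We evaluate the contribution of the term $\gamma/(k+1)$ of $E$. Let $I_j=\sum_kp_j\omega/(k+1)$. If $\deg p\le n\le j$, orthogonality gives
$$\sum_k\frac{p\,p_j\,\omega}{k+1}=p(-1)I_j .$$
Taking $p=p_n$ shows that $I_{n+1}/I_n$ is the entry $u_{n+1}$ of the minimizer in Lemma 3.3. Taking $p=p_n^+$ then yields
$$V_n^+=\gamma\,\theta_n^2\,r_nZ_n+\xi\,\big\langle T^*\psi_n^+,E_1R^{-1/2}\psi_n^+\big\rangle .\tag{4.5}$$

The last term is at most $C\xi\langle(N+1)^{-1/2-\delta}\psi_n^+,\psi_n^+\rangle$ in modulus. By Lemma 4.3(iii) it is $O((1+d_n)^{-2\delta})$. By Lemma 4.3(ii),
$$r_nG_n=\frac{r_n}{r_n+t_n}=\mathbf 1_{z>n}+O\big((1+d_n)^{-1}\big).$$
With (4.4), this gives $V_n^+=\gamma\mathbf 1_{z>n}+O((1+d_n)^{-\delta})$. Every member of $\mathcal F_\gamma$ has the form $f^+$, so the bound for $b_n$ is proved.

Similarly, (3.4), (4.4) and Lemma 4.3(iii) with $s=1+\delta$ give
$$\frac{l_n^2-z}z=\gamma Z_n+\theta_n^{-1}\sum_kE_1p_np_n^+\omega=\gamma G_n+O\big(\Lambda_n^{-1}(1+d_n)^{-\delta}\big).\tag{4.6}$$
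From (3.3) we have the identity
$$H_{n+1}=V_n^++\frac{l_n^2-z}{z}\,(m_{n+1}^2-z).\tag{4.7}$$
Here $m_{n+1}^2-z=n-z+O(\nu_n)$ and $1/G_n=|n-z|+O(\nu_n)$. The last term of (4.7) is therefore $\gamma\operatorname{sgn}(n-z)+O((1+d_n)^{-\delta})$. Hence $H_{n+1}=\gamma\mathbf 1_{z<n}+O((1+d_n)^{-\delta})$. Replacing $n$ by $n+1$ on the right changes only the constant, since $|d_{n+1}-d_n|\le1$. ∎

### 4.3. Perturbed Charlier polynomials: the transition profile

Put $x_j=(z-j)/\xi$. For a family $y_j=y_j(z)$, we write $y_j\to y(x)$ if $y_j-y(x_j)\to0$ as $z\to\infty$, uniformly for bounded $x_j$. Since $x_j-x_{j+1}=1/\xi$, the Arzelà–Ascoli theorem gives the following principle.

> **(P)** If $y_j$ and $\xi(y_j-y_{j+1})$ are bounded for bounded $x_j$, then every sequence $z\to\infty$ has a subsequence along which $y_j$ has a continuous limit $y$. If $\xi(y_j-y_{j+1})$ also has a continuous limit, that limit is $y'$.

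Define $e_j=(l_j^2-z)/\xi$ and $\Phi_j(k)=(-1)^jz^{1/4}\psi_j(k)$. By Lemmas 4.2 and 4.3, $|e_j|\le C$ and $\Phi_j(k)^2\le C(k+1)$. Theorem 3.2 gives
$$\xi(e_j-e_{j+1})=V_j^+-V_{j+1},\qquad m_j^2-j=V_j-\xi e_j,\tag{4.8}$$
$$\sqrt k\,\Phi_j^+(k-1)=l_j\Phi_j(k)-m_{j+1}\Phi_{j+1}(k),\qquad\sqrt{k+1}\,\Phi_j(k+1)=l_j\Phi_j^+(k)-m_j\Phi_{j-1}^+(k).$$
For bounded $x_j$, both $l_j-m_j$ and $l_j-m_{j+1}$ equal $\frac12x_j+e_j+O(1/\xi)$. So (P) applies to $e_j$, $\Phi_j(k)$ and $\Phi_j^+(k)$. Along a subsequence they have limits $e$, $\phi_k$ and $\phi_k^+$, for all $k$. With $W=\frac12x+e$, these satisfy
$$\phi_k'+W\phi_k=\sqrt k\,\phi_{k-1}^+,\qquad-(\phi_k^+)'+W\phi_k^+=\sqrt{k+1}\,\phi_{k+1}.\tag{4.9}$$

If $f=1$, then $e=0$ and $\phi_k^+=\phi_k$. Stirling's formula and (4.1) give $\phi_0=(2\pi)^{-1/4}e^{-x^2/4}$. Thus $\Phi_j^0(k)\to h_k(x)$, the orthonormal Hermite functions.

For general $f$, we identify the limits through the projection $P_n$ onto $\operatorname{span}\{\psi_j:j<n\}$. Write $\hat\varphi(k)=\int\varphi h_k$. Let $\Pi_x$ be the orthogonal projection of $\ell^2(\mathbb N)$ onto
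$$\mathcal M_x=\overline{\{\sqrt f\,\hat\varphi:\ \varphi\in C_c^\infty(x,\infty)\}}.$$
For $f=1$, this is the discrete Hermite kernel of Borodin and Olshanski [3], who proved the next lemma in that case. The idea of multiplying the range of a projection by $\sqrt f$ is taken from Bufetov [4].

**Lemma 4.5.** *If $z\to\infty$ and $x_n\to x$, then $P_n\to\Pi_x$ strongly. Also $\Pi_x\to I$ as $x\to-\infty$, and $\Pi_x\to0$ as $x\to+\infty$.*

*Proof.* For $\varphi\in C_c^\infty(\mathbb R)$, put $J\varphi=\xi^{-1}\sum_j\varphi(x_j)\Phi_j^0$. Its norm is bounded as $z\to\infty$, and its $k$th entry tends to $\hat\varphi(k)$. By (3.2), $TJ\varphi=J\varphi_1$, where
$$\varphi_1(x)=\xi\varphi(x)-\sqrt{z+1-\xi x}\;\varphi(x-1/\xi).$$
For large $z$, the map $\varphi\mapsto\varphi_1$ preserves families with a common compact support and uniformly bounded derivatives of each order. So $\|T^pJ\varphi\|$ is bounded for each $p$. As $f$ and $1/f$ grow at most polynomially, $f^{\pm1/2}J\varphi\to f^{\pm1/2}\hat\varphi$ in $\ell^2$.

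The range of $P_n$ is $\sqrt f\operatorname{span}\{\psi_j^0:j<n\}$. If $\varphi$ is supported in $(x,\infty)$, then $\sqrt f\,J\varphi$ eventually lies in this range. If $\varphi$ is supported in $(-\infty,x)$, then $f^{-1/2}J\varphi$ is eventually orthogonal to it. Hence $P_n\to I$ on $\mathcal M_x$, and $P_n\to0$ on
$$\mathcal M_x'=\overline{\{f^{-1/2}\hat\varphi:\ \varphi\in C_c^\infty(-\infty,x)\}}.$$
These subspaces are orthogonal by Parseval's identity. We show that together they span $\ell^2$.

Let $\mathcal H^s$ be the space of tempered distributions $u$ with $\sum(k+1)^s\hat u(k)^2<\infty$. Suppose that $v$ is orthogonal to both subspaces, and put
$$u_1=\sum_kf(k)^{1/2}v(k)h_k\in\mathcal H^{-\gamma},\qquad u_2=\sum_kf(k)^{-1/2}v(k)h_k\in\mathcal H^{\gamma}.$$
Then $u_1$ vanishes on $(x,\infty)$, $u_2$ vanishes on $(-\infty,x)$, and $\|v\|^2=\langle u_1,u_2\rangle$.

Choose $\rho\in C_c^\infty(0,1)$ of integral $1$, and $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. For $0<\epsilon\le1$, set
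$$\mathcal R_\epsilon u=\chi(\epsilon\,\cdot)\,(\rho_\epsilon*u),\qquad \rho_\epsilon=\epsilon^{-1}\rho(\cdot/\epsilon).$$
For $p\in\mathbb N$, the norm of $\mathcal H^p$ is equivalent to $\sum_{i+j\le p}\|x^iu^{(j)}\|_{L^2}$. Thus $\mathcal R_\epsilon$ and its transpose are uniformly bounded on $\mathcal H^p$. By duality and interpolation, $\mathcal R_\epsilon$ is uniformly bounded on $\mathcal H^\gamma$. Since $\mathcal R_\epsilon h_k\to h_k$ in that space, $\mathcal R_\epsilon u_2\to u_2$. But $\mathcal R_\epsilon u_2\in C_c^\infty(x,\infty)$, so $\langle u_1,u_2\rangle=0$ and $v=0$.

Finally, each of the sets $\{f^{\pm1/2}\hat\varphi:\varphi\in C_c^\infty(\mathbb R)\}$ is dense in $\ell^2$. Indeed, a vector orthogonal to one of them defines the zero distribution. This gives the limits as $x\to\mp\infty$. ∎

We can now prove the main result.

**Theorem 4.6.** *Let $f\in\mathcal F_\gamma$, and define*
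$$F(x)=\Pi_x(0,0)=\sup_{0\ne\varphi\in C_c^\infty(x,\infty)}\frac{f(0)\hat\varphi(0)^2}{\sum_kf(k)\hat\varphi(k)^2}.$$
*Then $F\in C^3(\mathbb R)$ and $F'<0$. Define $U$ and $H$ by*
$$U=\frac{(\sqrt{-F'}\,)''}{\sqrt{-F'}}=\frac{x^2}4-\frac12+\gamma-2H(x).\tag{4.10}$$
*Then $H(x)=\gamma\mathbf 1_{x<0}+O((1+|x|)^{-\delta})$, and*
$$\lim_{L\to\infty}\ \sup_{n\ge1,\ z>0,\ n+z\ge L}\big\{|H_n-H(x_n)|+|V_n-\gamma+H(x_n)|\big\}=0.$$
*That is, (1.2) holds uniformly as $n+z\to\infty$.*

*Proof.* **Step 1: the limits in (4.9) are unique.** The matrix $P_{n'}-P_n$ has entries $\xi^{-1}\sum_{n\le j<n'}\Phi_j(k)\Phi_j(k')$. By Lemma 4.5, any subsequential limits satisfy
$$\Pi_x(k,k')=\int_x^\infty\phi_k\phi_{k'},\qquad\int_{-\infty}^\infty\phi_k\phi_{k'}=\delta_{k,k'}.\tag{4.11}$$
The zeros of $p_j$ are positive, so $\phi_0\ge0$. Since $\phi_0'=-W\phi_0$ and $\phi_0\not\equiv0$, we have $\phi_0>0$. Thus $\phi_0=\sqrt{-F'}$. This determines $W$, and (4.11) and (4.9) determine all $\phi_k$ and $\phi_k^+$. So the limits exist as $z\to\infty$, without passing to subsequences.

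**Step 2: $r_j/\xi$ converges.** By (3.6),
$$r_j-r_{j+1}=\frac{l_j^2+r_{j+1}(l_j^2-m_{j+1}^2-1-r_{j+1})}{m_{j+1}^2+1+r_{j+1}}.$$
By Lemma 4.3, (P) applies to $r_j/\xi$. Any limit $\varrho$ satisfies
$$\varrho'=1+2W\varrho-\varrho^2,\qquad0\le\varrho\le x_++C.$$
The difference $D$ of two such functions satisfies $D'=(2W-\varrho_1-\varrho_2)D$. The coefficient is at most $x+C$, so $|D(x)|\ge|D(0)|e^{x^2/2-C|x|}$ for $x<0$. As $D$ is bounded there, $D\equiv0$.

**Step 3: $V_j$ and $H_j$ converge.** In (4.5) we have
$$\xi Z_j=\theta_j^{-1}\sum_k\frac{\Phi_j(k)\Phi_j^+(k)}{(k+1)\sqrt{R(k)}},\qquad \xi\langle T^*\psi_j^+,E_1R^{-1/2}\psi_j^+\rangle=\sum_{k\ge1}\frac{\sqrt k\,E_1(k)}{\sqrt{R(k)}}\,\Phi_j^+(k-1)\Phi_j^+(k).$$
The coefficients in both sums are $O((k+1)^{-1/2-\delta})$. By Lemma 4.3(iii) with $s=\frac12(1+\delta)$, the terms with $k>M$ contribute $O(M^{-\delta/2})$, uniformly in $j$ and $z$. Steps 1 and 2 therefore show that $V_j^+$ has a continuous limit $V^+$. This holds for every $f$, so $V_j$ also has a continuous limit $V$.

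By (4.7) and (4.8), $e\in C^1(\mathbb R)$, and $H_j$ has a continuous limit, which we denote by $H$. They satisfy
$$e'=V^+-V,\qquad H=V^+-e(x+e).\tag{4.12}$$
If $x_n\to x$ as $z\to\infty$, then $d_n\to\frac12|x|$. So Theorem 4.4 gives the stated bound for $H$, and shows that $V(+\infty)=\gamma$.

**Step 4: $H+V=\gamma$.** By (3.1), $dV_n/dz=H_{n+1}-H_n$. Fix $y_1>y_2$ and $h>0$. Sum this equation over $\lfloor L^2-y_1L\rfloor\le n<\lfloor L^2-y_2L\rfloor$, and integrate over $L^2\le z\le L^2+hL$. Dividing by $L$ and letting $L\to\infty$ gives
$$\int_{y_2}^{y_1}\{V(x+h)-V(x)\}\,dx=\int_0^h\{H(y_2+s)-H(y_1+s)\}\,ds .$$
Divide by $h$ and let $h\to0$. This shows that $H+V$ is constant, and its value at $+\infty$ is $\gamma$.

Now (4.12) becomes
$$2H=\gamma+e'-e(x+e),\qquad e'=H-H^+.\tag{4.13}$$
Consequently $\phi_0''/\phi_0=W^2-W'=\frac14x^2-\frac12+\gamma-2H$. So the limit $H$ is the function defined in (4.10).

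**Step 5: uniformity.** Any sequence with $n+z\to\infty$ has a subsequence on which either $d_n$ is bounded or $d_n\to\infty$. In the first case $z\to\infty$ and $x_n$ is bounded, so Steps 3 and 4 apply. In the second case $|x_n|\ge d_n\to\infty$, so Theorem 4.4 and the bound for $H$ apply. ∎

We record two further consequences. From (4.13),
$$W^2-W'=U,\qquad W^2+W'=U^++1.\tag{4.14}$$
From (4.6) and Lemma 4.3(ii),
$$e(x)=\frac\gamma{|x|}+O(|x|^{-1-\delta}),\qquad x\to\pm\infty.\tag{4.15}$$

McKean and Trubowitz [16] constructed rapidly decaying perturbations of the harmonic oscillator that preserve its spectrum. The profiles $H$ give such perturbations with different limits at $\pm\infty$ whenever $\gamma\ne0$.

**Theorem 4.7.** *The operator $\mathcal L=-d^2/dx^2+U$ on $L^2(\mathbb R)$ has spectrum $\mathbb N$, with eigenfunctions $\phi_k$. The profile $H$ determines $f$ up to a constant factor.*

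*Proof.* The operator is a bounded perturbation of the harmonic oscillator, so its spectrum is discrete and simple. By (4.9), (4.11) and (4.14), it is non-negative and $\mathcal L\phi_k=k\phi_k$.

Suppose that $u$ is an eigenfunction with eigenvalue $\lambda\ne0$. Then $u'+Wu$ has squared norm $\lambda\|u\|^2$, and by (4.14) it is an eigenfunction of $\mathcal L^+$ with eigenvalue $\lambda-1$. If $\lambda\notin\mathbb N$, repeating this step would give a negative eigenvalue for some shift of $f$. This is impossible.

Now let $f$ and $\tilde f$ have the same profile. Then they have the same $\gamma=H(-\infty)$, and $\tilde\phi_k=\varsigma(k)\phi_k$ with $\varsigma(k)=\pm1$. By (4.11), $\tilde{\mathcal M}_x=\varsigma\mathcal M_x$. By definition, $\tilde{\mathcal M}_x=(\tilde f/f)^{1/2}\mathcal M_x$.

So the bounded self-adjoint operator $D=\varsigma(\tilde f/f)^{1/2}$ preserves $\mathcal M_x$, and hence commutes with $\Pi_x$. Thus $(D(k)-D(0))\int_x^\infty\phi_0\phi_k=0$ for all $x$. Since $\phi_0>0$, the function $D$ is constant. ∎

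## 5. Hypergeometric weights and generalized Meixner polynomials

### 5.1. Weights with moment ${}_qF_q$

Let $\alpha_i,\beta_i>0$ and
$$f(k)=\prod_{i=1}^q\frac{(\alpha_i)_k}{(\beta_i)_k},\qquad\gamma=\sum_{i=1}^q(\alpha_i-\beta_i).\tag{5.1}$$
Then $f\in\mathcal F_\gamma$ and $\mu_0={}_qF_q(\alpha_1,\dots,\alpha_q;\beta_1,\dots,\beta_q;z)$. To identify $H$, we first show that a Christoffel transformation becomes a Darboux transformation in the limit.

**Lemma 5.1.** *Let $f\in\mathcal F_\gamma$, $c>0$ and $\tilde f=(k+c)f\in\mathcal F_{\gamma+1}$. Every sequence $z\to\infty$ has a subsequence along which $y_n=(\tilde S_n-S_n-n)/\xi$ has a limit $y\in C^1(\mathbb R)$. The function $\widehat W=\frac12x-y$ satisfies*
$$\widehat W^2-\widehat W'=U+c,\qquad\widehat W^2+\widehat W'=\tilde U+c .$$

*Proof.* As in Theorem 3.2, comparing degrees gives $\sqrt{N+c}\,\psi_n=L_n\tilde\psi_n+M_n\tilde\psi_{n-1}$, with $M_0=0$. Hence
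$$a_n=L_{n-1}M_n,\qquad b_n+c=L_n^2+M_n^2,\qquad\tilde b_n+c=L_n^2+M_{n+1}^2 .$$
It follows that $M_n^2=\tilde S_n-S_n=n+\xi y_n$ and $a_n^2=M_n^2(\tilde b_{n-1}+c-M_n^2)$. With $\lambda_n=\tilde V_{n-1}+c-1$, we obtain
$$H_n=\frac nz\lambda_n+\Big(x_n+\frac{\lambda_n}\xi\Big)y_n-y_n^2,\qquad\xi(y_n-y_{n+1})=V_n-\tilde V_n+1 .$$
The first equation bounds $y_n$ for bounded $x_n$, so (P) applies. By Theorem 4.6, the limit satisfies
$$H+\tilde H=\gamma+c+xy-y^2,\qquad y'=\tilde H-H.$$
By (4.10), these are the stated equations. ∎

**Theorem 5.2.** *For the weight given by (5.1), the asymptotic formulae (1.2) hold with*
$$H=\tfrac12\big(\gamma-y'+xy-y^2\big),\qquad y=g_1+g_3+\dots+g_{2q-1}.$$
*Here $(g_i)$ is a real solution of the Noumi–Yamada system (2.1), without poles on $\mathbb R$, for the parameters*
$$(\varepsilon_0,\dots,\varepsilon_{2q})=(1-\beta_1,\ \beta_1-\beta_2,\ \dots,\ \beta_{q-1}-\beta_q,\ \beta_q-\alpha_1,\ \alpha_1-\alpha_2,\ \dots,\ \alpha_{q-1}-\alpha_q,\ \alpha_q).$$
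*Moreover $y=-\gamma/|x|+O(|x|^{-1-\delta})$ as $x\to\pm\infty$.*

*Proof.* Put $f_0=f$ and $f_1=f^+$. For $1\le i\le q$, put
$$f_{i+1}=(k+\beta_i)f_i,\qquad f_{q+i+1}=\frac{f_{q+i}}{k+\alpha_i}.$$
By (5.1), $f_{q+1}=f\prod_i(k+\alpha_i)$, so $f_{2q+1}=f_0$. Let $U_i$ be the potential of $f_i$, and let
$$(c_0,\dots,c_{2q})=(0,\beta_1,\dots,\beta_q,\alpha_1,\dots,\alpha_q).$$

Take one subsequence along which all the limits of Lemma 5.1 exist. Let $W_0=W$. For $1\le i\le q$, let $W_i$ be the function $\widehat W$ for the passage from $f_i$ to $f_{i+1}$. For $q<i\le2q$, let $W_i$ be $-\widehat W$ for the passage from $f_{i+1}$ to $f_i$. By (4.14) and Lemma 5.1,
$$W_i^2-W_i'=U_i+c_i,\qquad W_i^2+W_i'=U_{i+1}+c_i+\delta_{i,0}.$$
This is the chain of Lemma 2.1, with $\varepsilon_i=c_i-c_{i+1}+\delta_{i,0}$.

It remains to compute $\sum_iW_i$. By (3.3) and (4.8), $(S_n^+-S_n)/\xi=(m_n^2-n)/\xi\to-e$. Around the cycle, the differences of the functions $S_n$ telescope. The terms $\pm n$ and $\pm\frac12x$ from the $q$ forward and $q$ backward steps cancel. Hence $\sum_iW_i=\frac12x$.

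Lemma 2.1 now gives (2.1) and $y=-e$. The $g_i$ are $C^1$ solutions of a polynomial system on all of $\mathbb R$, so they are real analytic. The remaining claims are (4.13) and (4.15). ∎

### 5.2. Generalized Meixner polynomials

Take $q=1$, so that $\omega(k)=(\alpha)_kz^k/((\beta)_k\,k!)$ and $\gamma=\alpha-\beta$. We assume $\alpha\ne\beta$, since otherwise this is the Charlier weight. Clarkson [7, Theorem 5.4] proved that $S_n$ satisfies the following $\sigma$-equation of $\mathrm{P_V}$, in which $\dot{}=d/dz$:
$$\begin{aligned}(z\ddot S_n)^2={}&\big[(z+n+\beta-1)\dot S_n-S_n-\tfrac12n(n-1+2\alpha)\big]^2\\&-4\dot S_n(\dot S_n-n-\gamma)\big[z\dot S_n-S_n+\tfrac12n(n-1)\big].\end{aligned}\tag{5.2}$$

When $\beta=1$, the determinant $\Delta_n$ is, up to an elementary factor, the moment $\mathbb E|\det(\mathsf G-\sqrt z)|^{2\gamma}$ of an $n\times n$ complex Ginibre matrix $\mathsf G$. We do not use this fact, but it locates the closest earlier work. Deaño and Simm [8] proved a $\mathrm{P_{IV}}$ limit for this moment when $\gamma$ is a positive integer. For other $\gamma$ they gave a heuristic argument based on the confluence from $\mathrm{P_V}$. Bertola, Elias Rebelo and Grava [2] obtained $\mathrm{P_{IV}}$ asymptotics for the associated planar polynomials, with rational $\gamma\in(-1,0)$ and away from possible poles. The next two results hold for all distinct $\alpha,\beta>0$.

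**Corollary 5.3.** *For the generalized Meixner weight, (1.2) holds with*
$$H(\sqrt2\,\zeta)=\tfrac12(\alpha-\beta)+\tfrac14\Big(\frac{dw}{d\zeta}-w^2-2\zeta w\Big).$$
*Here $w$ is a real solution of $\mathrm{P_{IV}}$ with*
$$(A,B)=\big(1-\alpha-\beta,\,-2(\alpha-\beta)^2\big).$$
*It has no real poles, and $w(\zeta)\sim(\alpha-\beta)/|\zeta|$ as $\zeta\to\pm\infty$. If none of $\alpha$, $\beta$, $\alpha-\beta$ is an integer, then $w$ is not a classical solution.*

*Proof.* Apply Theorems 5.2 and 2.2 with $(\varepsilon_0,\varepsilon_1,\varepsilon_2)=(1-\beta,\beta-\alpha,\alpha)$. A rational function cannot be asymptotic to $\gamma/|\zeta|$ at both ends of the real axis. Theorem 2.3 therefore gives the last statement. ∎

For the solution in Theorem 5.2 with $q=1$, we have
$$H=\tfrac12(\gamma-g_1'+xg_1-g_1^2)=g_0g_1-\varepsilon_1=\sigma',$$
where $\sigma$ is the Hamiltonian function of Theorem 2.2. Equation (2.2) reads
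$$(\sigma'')^2=(x\sigma'-\sigma)^2-4\sigma'(\sigma'-\alpha+\beta)(\sigma'-\alpha+1).\tag{5.3}$$

**Theorem 5.4.** *Let $z=n+s\sqrt n$. As $n\to\infty$, locally uniformly for $s\in\mathbb R$,*
$$S_n=\tfrac12n(n-1)+nz+(\alpha-\beta)n+\sqrt n\,\sigma(s)+o(\sqrt n).$$

*Proof.* Define $\sigma_n(s)$ by $S_n=\frac12n(n-1)+nz+\gamma n+\sqrt n\,\sigma_n(s)$. By (3.1), $\sigma_n'=H_n$. By Theorem 4.6, $\sigma_n'\to\sigma'$ locally uniformly.

Put $\mathsf a=(n+H_n)(H_n-\gamma)$, $\mathsf b=H_n(H_n-\alpha+1)$ and $\Theta=z\dot S_n-S_n+\frac12n(n-1)$. The right side of (5.2) is
$$(\Theta+\mathsf a-\mathsf b)^2-4\mathsf a\Theta=(\Theta-\mathsf a-\mathsf b)^2-4\mathsf a\mathsf b .$$
Since $\Theta-\mathsf a-\mathsf b=\sqrt n\,(s\sigma_n'-\sigma_n)+O(1)$, division by $n$ gives
$$\frac{z^2}{n^2}(\sigma_n'')^2=\big(s\sigma_n'-\sigma_n+O(n^{-1/2})\big)^2-4\sigma_n'(\sigma_n'-\gamma)(\sigma_n'-\alpha+1)+O(n^{-1}).\tag{5.4}$$

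By the mean value theorem, $\sigma_n''$ is bounded at some point of $[0,1]$. By (5.4), so is $\sigma_n$. Every subsequence therefore has a further subsequence along which $\sigma_n\to\sigma+c$ for a constant $c$. Then $(\sigma_n'')^2$ converges locally uniformly to
$$\Omega=(s\sigma'-\sigma-c)^2-4\sigma'(\sigma'-\gamma)(\sigma'-\alpha+1).$$

Near a point where $\Omega>0$, each $\sigma_n''$ with $n$ large has constant sign, so $(\sigma'')^2=\Omega$ there. Near a point where $\Omega=0$, the functions $\sigma_n''$ are uniformly small, so $\sigma''$ vanishes at that point. Thus $(\sigma'')^2=\Omega$ everywhere.

Comparison with (5.3) gives $c\,\{2(s\sigma'-\sigma)-c\}=0$. If $c\ne0$, then $s\sigma''=0$ and $H$ is constant. This contradicts $H(-\infty)-H(+\infty)=\gamma\ne0$. Hence $c=0$. ∎

**Remarks 5.5.**

(i) For $(\alpha,\beta)=(2,1)$, we have $f(k)=k+1$. Christoffel's formula gives $\Delta_n/\Delta_n^0=n!\sum_{i\le n}z^i/i!$. The central limit theorem and Stirling's formula then give
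$$\sigma(x)=x-\frac{e^{-x^2/2}}{\int_x^\infty e^{-s^2/2}\,ds},$$
which satisfies (5.3). This is an independent check of Theorem 5.4.

(ii) Each $S_n$ is a special function solution of (5.2). By Corollary 5.3, their limit is generically the Hamiltonian function of a non-classical solution of $\mathrm{P_{IV}}$.

## 6. Discussion

Clarkson's theorem describes the generalized Meixner recurrence coefficients by a sequence of Wronskians of growing size. We have shown that a single solution of $\mathrm{P_{IV}}$ describes this whole sequence asymptotically, uniformly in $z$. The description extends to every weight with moment ${}_qF_q$, through the system $A^{(1)}_{2q}$. It also extends to all weights (1.1), such as $(k+1)^\gamma z^k/k!$, which need not be semi-classical. In each case the profile is given by the variational formula of Theorem 4.6, and it determines the weight. The Pearson equation is used only at the end, to close the chain of Darboux transformations.

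Theorem 4.4 holds for every $n$ and $z$, but Theorem 4.6 gives no rate of convergence. We have not determined the multiplicative constant in the asymptotics of $\Delta_n$. The generalized Charlier and Gauss hypergeometric weights lie outside the class (1.1). It would be interesting to know whether Theorem 4.6 has analogues for general perturbations of those weights.
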